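\documentclass[prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A sharp body-order law for the mean field theory of coarse-graining.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The worst-case error of coarse grained models with $k$-body interactions is determined, in relative entropy, for atomistic systems with bonds of strength $K$ on an arbitrary graph. Up to a factor of two and logarithmic corrections to $K$, it equals $K$ times the number of bonds that must be cut to break the graph into pieces of at most $k$ sites. On the $d$-dimensional lattice the factor of two is absent, and the error per site is $dKk^{-1/d}$ to leading order at strong coupling. The exponent $1/d$ persists at fixed low temperature in every dimension $d\ge2$. On a family of graphs of bounded degree, raising the body order succeeds uniformly if and only if the family is hyperfinite. The lower bounds hold for every fitting method and every range of interaction.
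\end{abstract}
\maketitle

Coarse-graining (CG) replaces groups of atoms by single sites, and so brings polymers, liquids and biomolecules within reach of simulation. The exact Hamiltonian of the sites is a many-body potential of mean force. Practical models keep terms of low order only, and the neglected terms can matter. Four- and five-body potentials have been computed for polymer solutions \cite{Bolhuis}, and terms of up to five bodies were needed for a small protein \cite{Wang}.

CG potentials are usually obtained in one of two ways. Inverse methods adjust them until selected averages are reproduced \cite{Lyub}, while reduction methods fit them to an atomistic ensemble \cite{Noid,Shell}. Larini and Krishna \cite{LK} derived both from one constitutive equation, in which a coupling constant is tuned for each order parameter. Pair distributions as order parameters give the inverse Monte Carlo method, and the full distribution gives the exact potential of mean force. Their theory does not say how accurate the models between these two ends can be.

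Error estimates are available from cluster expansions, which require high temperature, a mixing condition, slowly varying interactions or low density \cite{KPRT,Tsourtis}. At low temperature the CG measure can fail to be Gibbsian \cite{EFS} and can have long-range conditional correlations \cite{ZG}, but these results do not give the error per site of the best $k$-body model. Codes are known to be far from $k$-body models when the target distribution is unrestricted \cite{Matus}. Sharp errors on the square lattice were recently found for a different class of approximations, decomposable probabilistic circuits \cite{Le}. This work determines the worst-case $k$-body error for targets that arise by coarse-graining a Gibbs ensemble on any given graph. The main upper bound is a cutting argument of the kind familiar from area laws \cite{Wolf}. The principal new results are the matching lower bounds, which show that no choice of $k$-body terms does substantially better.

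\par Let the atoms be grouped into $N$ beads, placed on the sites of a connected graph $G=(V,E)$. Energies are measured in units of $k_BT$. Bead $v$ has atomistic coordinates $r_v$, discrete or continuous, and an arbitrary probability measure $\mu_v$ which includes its internal energy. The atomistic ensemble is
\begin{equation}
\label{atom}
p(dr)\propto\exp\Big\{-\sum_{e=uv\in E}h_e(r_u,r_v)\Big\}\prod_{v}\mu_v(dr_v),
\qquad 0\le h_e\le K .
\end{equation}
The CG variables are $R_v=M_v(r_v)$, with arbitrary measurable mappings $M_v$. Their distribution is denoted by $P$, and their distribution when all $h_e=0$ by $\nu$. A $k$-body Hamiltonian is a sum $U=\sum_{|S|\le k}U_S(R_S)$ of bounded functions of at most $k$ sites, with no restriction on range. It generates the ensemble $P_U\propto e^{-U}\nu$. In terms of the relative entropy $D$, the error at body order $k$ and its worst case are
\begin{equation}
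\label{error}
\varepsilon_k=\inf_U D(P\Vert P_U),\qquad
\mathcal E_k(G,K)=\sup\varepsilon_k .
\end{equation}
The supremum runs over all systems (\ref{atom}) on $G$ and all mappings.

This is the error left by the constitutive equation. For order parameters $\sigma_i$ and $U=\sum_i\lambda_i\sigma_i$, direct substitution gives
\begin{equation}
D(P\Vert P_U)=D(P\Vert\nu)-F(\lambda),\qquad
F(\lambda)=-\ln\int e^{-\sum_i\lambda_i(\sigma_i-\langle\sigma_i\rangle_P)}\,d\nu .
\end{equation}
The constitutive equation of Ref.~\cite{LK} is $\partial F/\partial\lambda_i=0$. Since $F$ is concave, its solutions minimize the relative entropy \cite{Shell}. Suppose that the CG variables take finitely many values and the $\sigma_i$ span all functions of at most $k$ sites. Then a solution exists, and $\varepsilon_k$ is the amount by which its entropy exceeds the true CG entropy \cite{Csiszar,Schneidman}. A lower bound on $\varepsilon_k$ applies equally to force matching and to any other way of choosing $U$.

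Two geometric quantities control $\mathcal E_k$. Let $\Phi_k$ be the least number of bonds whose removal leaves components of at most $k$ sites. Write $\partial S$ for the set of bonds with exactly one end in $S$. The fractional version of $\Phi_k$, studied by Lov\'asz \cite{Lovasz}, is
\begin{equation}
\label{frac}
\Phi_k^*=\min\Big\{\frac12\sum_{1\le|S|\le k}w_S|\partial S|\ :\
w_S\ge0,\ \sum_{S\ni v}w_S=1\ \text{for all }v\Big\}.
\end{equation}
For $k<N$ every set in this sum has $|\partial S|\ge1$, so that $N/(2k)\le\Phi_k^*\le\Phi_k\le|E|$.

The main result is the following. \emph{For every connected graph, every $1\le k<N$ and every $K>0$,}
\begin{equation}
\label{main}
\Phi_k^*\Big[K-\ln(1+K)-5\ln\frac{|E|}{\Phi_k^*}-9\Big]
\ \le\ \mathcal E_k(G,K)\ \le\ K\Phi_k\ \le\ 2K\Phi_k^* .
\end{equation}
The ratio $|E|/\Phi_k^*$ is at most $k$ times the mean degree, so the correction to $K$ does not grow with the size of the system.

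\par The upper bounds are proved first. Delete $\Phi_k$ bonds so that all components have at most $k$ sites, and call the resulting ensemble $p'$. The deleted energy lies between $0$ and $K\Phi_k$, hence $dp/dp'\le e^{K\Phi_k}$. The same inequality holds for the CG images $P$ and $P'$. The Hamiltonian of $P'$ is the sum of the potentials of mean force of the isolated components, which is $k$-body. Thus $\varepsilon_k\le D(P\Vert P')\le K\Phi_k$.

The last inequality in Eq.~(\ref{main}) is the rounding argument of Kleinberg and Tardos \cite{KT}. Take optimal weights in Eq.~(\ref{frac}) and give each $S$ an independent exponential waiting time of rate $w_S$. Assign each site to the earliest set that contains it. The classes so formed have at most $k$ sites. A bond is cut only if the earliest set that meets it contains just one of its ends. The sets that meet it have total rate at least one, so bond $e$ is cut with probability at most $\sum_{S:\,e\in\partial S}w_S$. Summing over bonds gives $\Phi_k\le2\Phi_k^*$.

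\par The lower bounds rest on a symmetry argument. Let each $R_v$ be a vector of bits, with addition modulo 2, and let $\mathsf H$ denote Shannon entropy. Suppose that $C\subset\Gamma$ are linear spaces of CG configurations, and that $\xi$ is a discrete random variable defined jointly with $R$, such that:
\begin{itemize}
\item[(i)] $P$ is invariant under translation by elements of $C$;
\item[(ii)] $C$ and $\Gamma$ have the same restriction to every set of at most $k$ sites;
\item[(iii)] a fixed rule recovers the coset $g+C$ from $R+g$ and $\xi$, for every $g\in\Gamma$.
\end{itemize}
Then
\begin{equation}
\label{obstruction}
\varepsilon_k\ge(\dim\Gamma-\dim C)\ln2-\mathsf H(\xi).
\end{equation}
To see this, draw $g$ uniformly from $\Gamma$, independently of $(R,\xi)$, and let $Q$ be the distribution of $R+g$. By (i) and (ii), $Q$ and $P$ agree on every set of at most $k$ sites. In particular $Q$ is carried by the support of $\nu$, which is a product set. On that set $\ln P_U$ is a sum of functions of at most $k$ sites. Hence $-\langle\ln P_U\rangle_P=-\langle\ln P_U\rangle_Q\ge\mathsf H(Q)$. In terms of the mutual information $I$,
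\begin{equation}
D(P\Vert P_U)\ge\mathsf H(R+g)-\mathsf H(R)=I(g;R+g)\ge I(g;R+g,\xi)-\mathsf H(\xi).
\end{equation}
By (iii), the last mutual information is at least $\ln|\Gamma/C|$. This proves Eq.~(\ref{obstruction}).

\par It will now be shown that every graph carries a system for which Eq.~(\ref{obstruction}) gives the lower bound in Eq.~(\ref{main}). The system is built from a random code of the type introduced by Tanner \cite{Tanner}. The dimension and distance of geometrically local codes are limited by cutting arguments \cite{BPT}. Baspin \cite{Baspin} showed that this limit is attained in Euclidean space, and gave a partial converse elsewhere which loses a power of the expansion constant. Such a loss is avoided here by letting each site hold several bits, and choosing their number from the dual of Eq.~(\ref{frac}).

Define
\begin{equation}
\label{param}
t=\frac{\Phi_k^*}{2|E|},\quad
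\tau=-\log_2(1-t),\quad
\kappa=1+2\log_2\frac1t,\quad
b=\Big\lfloor\log_2\frac{t\,e^K}{1+K}\Big\rfloor .
\end{equation}
Since $t\le1/2$, one has $\tau\le2t\le1$. Using $12\ln2+1/2<9$, substitution gives
\begin{equation}
\label{bracket}
(b-2\kappa-4)\ln2-\frac12\ \ge\ K-\ln(1+K)-5\ln\frac{|E|}{\Phi_k^*}-9 .
\end{equation}
There is nothing to prove unless the right side is positive, so it can be assumed that $b>2\kappa>\tau$.

For numbers $y_v$ attached to the sites, write $y(S)=\sum_{v\in S}y_v$. Linear programming duality provides real $y_v$ with
\begin{equation}
y(V)=\Phi_k^*,\qquad y(S)\le\tfrac12|\partial S|\quad\text{for }|S|\le k .
\end{equation}
Each $v$ belongs to a set $S$ for which equality holds, since otherwise $y_v$ could be increased. Comparing $S$ with $S\setminus\{v\}$ shows that $y_v\ge-\deg(v)/2$. Thus the numbers
\begin{equation}
a_v=(b-\tau)\,\frac{\deg(v)}2+(b-2\kappa)\,y_v
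\end{equation}
are nonnegative. Let $e(S)$ count the bonds with both ends in $S$, so that $\sum_{v\in S}\deg(v)=2e(S)+|\partial S|$. For $|S|\le k$,
\begin{equation}
a(S)\le b\,[e(S)+|\partial S|]-\tau e(S)-\kappa|\partial S| .
\end{equation}

The $a_v$ must be rounded to integers without an error proportional to $|S|$. Choose a rooted spanning tree, let $T_v$ consist of $v$ and its descendants, and put
\begin{equation}
m_v=\lfloor a(T_v)\rfloor-\sum_{u\text{ child of }v}\lfloor a(T_u)\rfloor\ \ge0 .
\end{equation}
If $f_v$ is the fractional part of $a(T_v)$, then $m_v-a_v=\sum_{u\text{ child of }v}f_u-f_v$. When this is summed over $S$, the only positive terms that survive come from sites outside $S$ whose parent is in $S$. Hence $m(S)\le a(S)+|\partial S|$, while $m(V)=\lfloor a(V)\rfloor$. It follows that
\begin{align}
2^{\,m(S)-b[e(S)+|\partial S|]}&\le(1-t)^{e(S)}\,t^{2|\partial S|}\qquad(|S|\le k),\label{small}\\
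m(V)-b|E|&\ge(b-2\kappa)\Phi_k^*-\tau|E|-1\ \ge\ (b-2\kappa-3)\Phi_k^* .\label{large}
\end{align}
The last step uses $\tau|E|\le\Phi_k^*$ and $\Phi_k^*\ge1/2$.

The atomistic system consists of independent Potts dimers. For each incident bond $e$, bead $v$ holds a vector $r_{v,e}$ of $b$ bits, and $\mu_v$ is uniform. The energy of $e=uv$ is $0$ if $r_{u,e}=r_{v,e}$ and $K$ otherwise. The mapping is
\begin{equation}
R_v=\sum_{e\ni v}A_{v,e}\,r_{v,e}\pmod 2,
\end{equation}
with binary $m_v\times b$ matrices $A_{v,e}$. Let $C$ be the space of CG configurations obtained when the two ends of every dimer agree. Adding the same vector to both ends of a dimer preserves $p$, so (i) holds. The orthogonal complement $C^\perp$ consists of the words $z=(z_v)$ satisfying
\begin{equation}
\label{checks}
A_{u,e}^{\mathsf T}z_u=A_{v,e}^{\mathsf T}z_v\qquad\text{for every bond }e=uv .
\end{equation}
Its dimension is therefore at least $m(V)-b|E|$.

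Let $C_k^\perp$ be the span of those words of $C^\perp$ which are supported on at most $k$ sites, and let $\Gamma\supset C$ be the orthogonal complement of $C_k^\perp$. For $|S|\le k$, the restrictions of $C$ and $\Gamma$ to $S$ are annihilated by the same words, namely the words of $C^\perp$ supported in $S$. Thus (ii) holds, and $\dim\Gamma-\dim C=\dim C^\perp-\dim C_k^\perp$.

To make $C_k^\perp$ small, choose all matrix entries independently and uniformly. Consider a word whose support is exactly $S$. Each of the $e(S)+|\partial S|$ bonds that touch $S$ imposes Eq.~(\ref{checks}), and these conditions hold independently with probability $2^{-b}$. The mean number of words of $C^\perp$ with support $S$ is thus bounded by Eq.~(\ref{small}). By Eq.~(\ref{checks}), the part of a word on each connected component of its support is again in $C^\perp$. So $\dim C_k^\perp$ is at most the number of nonzero words with connected support of at most $k$ sites.

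The sum over supports can be estimated by percolation. If each bond is deleted independently with probability $t$, a connected set $S$ becomes a cluster with probability at least $(1-t)^{e(S)}t^{|\partial S|}$. There are at most $N$ clusters, and $|\partial S|\ge1$ for $1\le|S|\le k$. Hence the mean of $\dim C_k^\perp$ is at most
\begin{equation}
\sum_{\substack{S\text{ connected}\\ 1\le|S|\le k}}(1-t)^{e(S)}t^{2|\partial S|}\le tN\le2t|E|=\Phi_k^* .
\end{equation}
Fix matrices for which $\dim C_k^\perp\le\Phi_k^*$. By Eq.~(\ref{large}),
\begin{equation}
\label{dimgap}
\dim\Gamma-\dim C\ge(b-2\kappa-4)\Phi_k^* .
\end{equation}

Finally, let $\xi$ list the mismatches $\xi_e=r_{u,e}+r_{v,e}$. Adding $A_{v,e}\xi_e$ to $R_v$ at one chosen end of each bond moves $R$ into $C$, so (iii) holds. The $\xi_e$ are independent. With $Z=1+(2^b-1)e^{-K}$,
\begin{equation}
\mathsf H(\xi_e)=\ln Z+K\Pr(\xi_e\ne0)\le(1+K)\,2^be^{-K}\le t ,
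\end{equation}
and therefore $\mathsf H(\xi)\le\Phi_k^*/2$. Eqs.~(\ref{obstruction}), (\ref{bracket}) and (\ref{dimgap}) now give the lower bound in Eq.~(\ref{main}), which completes its proof.

\par Periodic lattices are an important special case, because there the two geometric quantities coincide. Let $k=L^d$ with $L\ge2$, and consider the $d$-dimensional periodic cubic lattice whose side is a multiple of $L$ larger than $k$. If $|S|\le k$, every lattice line that meets $S$ contains at least two bonds of $\partial S$. The $d$ coordinate projections of $S$ satisfy the Loomis--Whitney inequality $\prod_i|\pi_iS|\ge|S|^{d-1}$ \cite{LW}. Thus
\begin{equation}
|\partial S|\ge2\sum_i|\pi_iS|\ge2d\,|S|^{1-1/d}\ge2d\,|S|/L ,
\end{equation}
and $\Phi_k^*\ge dN/L$. A partition into cubes attains this value, so $\Phi_k=\Phi_k^*=dN/L$. Eq.~(\ref{main}) becomes
\begin{equation}
\label{lattice}
\frac{d}{k^{1/d}}\Big[K-\ln(1+K)-\frac5d\ln k-9\Big]\le\frac{\mathcal E_k}{N}\le\frac{dK}{k^{1/d}} .
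\end{equation}
This fixes both the exponent and the prefactor when $K\gg\ln k$.

Eq.~(\ref{main}) also decides when raising the body order works at all. A family of connected graphs of degree at most $\Delta$ is called hyperfinite if $\sup_G\Phi_k/N\to0$ as $k\to\infty$ \cite{Lovasz}. \emph{The error per site $\sup_G\mathcal E_k(G,K)/N$ tends to zero for every $K$ if and only if the family is hyperfinite.} Sufficiency is the upper bound. If the family is not hyperfinite, there is a $\gamma>0$ such that for each $k$ some member has $\Phi_k\ge\gamma N$. For that member, $\Phi_k^*\ge\gamma N/2$ and $|E|/\Phi_k^*\le\Delta/\gamma$. One fixed $K$ then makes the bracket in Eq.~(\ref{main}) exceed one, and $\mathcal E_k\ge\gamma N/2$ for every $k$. On expanders of bounded degree, where $|\partial S|\ge\gamma|S|$ for $|S|\le N/2$, the same estimate shows that even $N/2$-body potentials can leave an extensive error at a fixed temperature.

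\par On the lattice, the lower bound (\ref{lattice}) requires $K$ to grow with $\ln k$, and its example depends on $k$. It is therefore natural to ask whether a given system at a given temperature always converges much faster. It does not. \emph{For every $d\ge2$ there are constants $J_d$ and $c_d>0$ with the following property. For each $J\ge J_d$ there is a single system on the positive orthant of $\mathbb Z^d$, with $d+1$ Ising spins per bead, ferromagnetic nearest-neighbor couplings equal to $0$ or $J$, and one CG Ising spin per bead, whose restrictions to the cubes $[1,n]^d$ satisfy}
\begin{equation}
\label{fixedT}
\frac{c_d}{k^{1/d}(\ln k)^4}\le\liminf_{n\to\infty}\frac{\varepsilon_k}{n^d}
\le\limsup_{n\to\infty}\frac{\varepsilon_k}{n^d}\le\frac{d(d+1)J}{\lfloor k^{1/d}\rfloor}
\qquad\text{\emph{for all} }k\ge2 .
\end{equation}
Here $J$ is the energy of a pair of unequal spins. The upper bound is Eq.~(\ref{main}) with $K=(d+1)J$ and a partition into cubes. For the lower bound, a code is first constructed at one scale, and each of its bits is protected by an ordered Ising domain. As in Ref.~\cite{Baspin}, the bits of a good code are extended along wires. A product code is used so that no wire has to bend.

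Let $L$ be large and even. For a uniformly random binary $(L/2)\times L$ matrix, the mean number of nonzero kernel vectors of weight at most $L/10$ is below $2^{0.47L-L/2}<1$. Choose a matrix with no such vector, and pad it with zero rows to an $L\times L$ matrix $\Theta$. Its kernel $C_0$ has dimension at least $L/2$. Divide a box of side $L\ell$ into cubic cells of odd side $\ell$. Label the cells by $(j,s)$, where $j\in\{1,\dots,L\}^{d-1}$ and $s\in\{1,\dots,L\}$.

Two kinds of domain are used. A domino is the union of the cells $(j,s)$ and $(j,s+1)$. A rod is a full line of $L$ cells parallel to one of the first $d-1$ axes. Each domain $B$ carries its own Ising ferromagnet, with spins $r_x^B\in\{0,1\}$, coupling $J$ and free boundary conditions. A site lies in at most $d+1$ domains. Rods along axis $i$ use spin $i$ of each bead, and dominoes use the last two spins according to the parity of $s$. Unused spins are uncoupled. For a site $x$ in cell $c=(j,s)$, define
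\begin{equation}
R_x=\sum_BA_{cB}\,r_x^B\pmod2 .
\end{equation}
Here $A_{cB}=1$ for a domino containing $c$, $A_{cB}=\Theta_{s j_i}$ for the rod through $c$ along axis $i$, and $A_{cB}=0$ otherwise.

Let $\Gamma$ be the space of CG configurations that are constant on each cell, and let $C\subset\Gamma$ be the image of $A$. Flipping all spins of a domain preserves $p$, which gives (i). Now consider a word $z$ on the cells with $A^{\mathsf T}z=0$. The dominoes force $z_{j,s}$ to be independent of $s$. The rods then force every axis-parallel line of the array $(z_j)$ to lie in $C_0$. These arrays form the $(d-1)$-fold tensor product of $C_0$, and both dimension and minimum weight multiply under tensor products \cite{MS}. Thus
\begin{equation}
\dim\Gamma-\dim C\ge(L/2)^{d-1},
\end{equation}
and every nonzero $z$ occupies more than $L(L/10)^{d-1}$ cells. Consequently $C$ takes all possible values on any $k\le10^{1-d}L^d$ cells, and (ii) holds for these $k$.

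Two published results supply (iii). First, in the Fortuin--Kasteleyn representation the spins are constant on open clusters, and the open bonds stochastically dominate independent bonds of density $\tanh(J/2)$ \cite{Grimmett}. Second, Deuschel and Pisztora \cite{DP} proved that for $d\ge2$ and $0<\delta<1/2$ there are $p_0<1$ and $c_0>0$ such that the following holds for site percolation of density at least $p_0$ and all large $\ell$. Except with probability at most $\exp(-c_0\ell^{d-1})$, a cube of side $\ell$ contains a connected open set of at least $(1-\delta)\ell^d$ sites.

Take $\delta=1/(4d)$, and choose $J_d$ so that $\tanh^d(J_d/2)\ge p_0$. Call a site open if all its bonds in the positive directions within the domain are open. These sites dominate site percolation of density $p_0$, and adjacent open sites lie in the same cluster. Let $\ell$ be the least odd integer with $c_0\ell^{d-1}\ge4\ln L$. A domain contains at most $L\ell$ cubes of side $\ell$, obtained from one another by unit translations. Except with probability $\ell L^{-3}$, every one of them contains a connected open set as above. The sets in consecutive cubes intersect, because $2\delta<1-1/\ell$. On this event a single cluster covers all but a fraction $\delta$ of every cell of the domain. Let $\eta_B$ be its spin, and put $\eta_B=0$ if the event fails.

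Define $\xi_c=\mathrm{maj}_c(R)+(A\eta)_c$ modulo 2, where $\mathrm{maj}_c$ is the majority value in cell $c$. For $g\in\Gamma$ one has $\mathrm{maj}(R+g)+\xi=g+A\eta$, which is (iii). Since $(d+1)\delta<1/2$, $\xi_c$ vanishes unless the event above fails in one of the domains containing $c$. For large $L$ this has probability at most $(d+1)\ell L^{-3}\le L^{-2}$. Hence $\mathsf H(\xi)=O(L^{d-2}\ln L)$, and for all large even $L$,
\begin{equation}
\label{box}
(\dim\Gamma-\dim C)\ln2-\mathsf H(\xi)\ge2^{-d}L^{d-1}.
\end{equation}

It remains to place all scales in one system. For each $i$ above a fixed threshold, take the grid of boxes with $L=2^i$ and keep those that lie inside the wedge $x_1/(i+1)<x_2<x_1/i$. Put an independent copy of the construction in each. Beads outside the boxes are uncoupled and are mapped to their first spin. As $n\to\infty$, the complete boxes of scale $i$ fill a fraction $1/[2i(i+1)]$ of $[1,n]^d$. Given $k$, take the least admissible $i$ with $k\le10^{1-d}L^d$. Apply Eq.~(\ref{obstruction}) to the direct sums of $C$ and of $\Gamma$ over these boxes. The contributions (\ref{box}) add, so
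\begin{equation}
\liminf_{n\to\infty}\frac{\varepsilon_k}{n^d}\ge\frac{2^{-d}}{2i(i+1)\,L\,\ell^d}.
\end{equation}
Here $L=O(k^{1/d})$, $i=O(\ln k)$ and $\ell^d=O((\ln k)^{d/(d-1)})$. Since $d/(d-1)\le2$, Eq.~(\ref{fixedT}) follows.

\par The upper bound does not depend on the bonds being fixed, as the example of a molecular fluid shows. Let $N$ molecules in a bounded region of $\mathbb R^d$ be mapped to their centers of mass. Suppose that the centers have a hard core of diameter $\rho_0$, and take the hard-core gas as the reference measure $\nu$. Let the remaining pair energy depend on the separation and on the internal coordinates, be at most $K$ in absolute value, and vanish at separations beyond $\rho_1$. Each molecule then interacts with at most $n_0=(1+2\rho_1/\rho_0)^d$ others.

Let $W(X)$ be the potential of mean force of an isolated set $X$ of centers. Its many-body expansion is $W(X)=\sum_{Y\subset X}u(Y)$, with $u(Y)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}W(Y')$. Define
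\begin{equation}
U_L(X)=\sum_{Y\subset X}u(Y)\prod_{i=1}^d\max\Big\{0,\,1-\frac{\Delta_i(Y)}{L}\Big\},
\end{equation}
where $\Delta_i(Y)$ is the extent of $Y$ along axis $i$. This potential is translation invariant and independent of the density. By the hard core, its body order $k$ is $O((L/\rho_0)^d)$ for $L\ge\rho_0$.

The product is the probability that $Y$ lies in one cube of a randomly shifted grid of spacing $L$, a device familiar from approximation algorithms \cite{HM}. Thus $U_L$ is the average over shifts of the exact potential with all interactions between cubes deleted. Deleting one pair changes that potential by at most $K$. There are at most $n_0N/2$ interacting pairs, and each is separated with probability at most $\sqrt d\,\rho_1/L$. Hence, at every density,
\begin{equation}
\frac1N D(P\Vert P_{U_L})\le\frac2N\sup_X|W(X)-U_L(X)|\le\frac{\sqrt d\,n_0K\rho_1}{L}=O(k^{-1/d}).
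\end{equation}

\par In conclusion, the worst-case accuracy of the constitutive equation at body order $k$ is set by the cost of cutting the system into pieces of $k$ sites. For lattices at strong coupling this gives the error with its leading constant, and at fixed low temperature it gives the exact exponent. An error $\epsilon$ per site can always be reached with body order $O(\epsilon^{-d})$, and for $d\ge2$ some Ising ferromagnets require this order up to logarithms. Two gaps remain: the factor of two on general graphs, and the logarithms at fixed temperature. The systems that attain the lower bounds are inhomogeneous and specially constructed, and no lower bound is claimed for fluids. Particular materials may converge much faster, but a general guarantee of faster convergence must use more than the strength of the bonds and the geometry of the graph.

\end{document}
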